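\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\im}{\operatorname{Im}}

\title{Lie Algebroids, Plaques and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fernandes' Stability Theorem for a compact,
transversally stable leaf of a Lie algebroid with finite reduced
holonomy. The proof works inside one nearby leaf at a time, and rests on
the fact that two connected components which meet are equal. It needs no
splitting theorem, no homotopy invariance of holonomy and no covering
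space.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Basic Definitions}

In a regular foliation, the leaves that pass near a compact leaf with
finite holonomy stay near it and cover it finitely many times. This is
Reeb's local stability theorem \cite{Reeb}. In a singular foliation a leaf
can also escape in the transverse direction, as the orbits of
$x\,\partial/\partial x$ escape from the origin. Fernandes \cite{F} showed
that, once this is excluded, Reeb's theorem extends to Lie algebroids. Our
purpose is to give a simpler proof of his result.

\begin{definition}
A \textsc{Lie algebroid} consists of a vector bundle $A\to M$, a Lie
bracket on its sections, and a bundle map $\#:A\to TM$ which preserves
brackets and satisfies $[\al,f\beta]=f[\al,\beta]+\#\al(f)\beta$ for all
sections $\al,\beta$ and all $f\in C^\infty(M)$.
\end{definition}

Apart from tubular neighborhoods and the basic theory of ordinary
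differential equations, we quote two classical facts.

\paragraph{Leaves.}
$M$ is partitioned into connected, injectively immersed submanifolds $S$,
the \emph{leaves} of $A$, with $T_uS=\#(A_u)$ for all $u\in S$
\cite{Hermann,Sussmann}.

\paragraph{Convex balls.}
Every point $c$ of a Riemannian manifold is the center of a \emph{convex
ball} $B$. This is an open geodesic ball whose compact closure lies in a
normal neighborhood of $c$, such that any two points of $B$ are joined by
a unique minimizing geodesic, and this geodesic lies in $B$ (Whitehead;
see \cite[Ch.~3, Prop.~4.2]{doCarmo}). In particular, a nonempty
intersection of two convex balls is connected.

\medskip
An automorphism of $A$ is \emph{inner} if it is obtained by integrating a
time-dependent section $\al_t$. Only its effect on $M$ will matter, and
there it is the time-one flow of $\#\al_t$. This flow preserves each leaf,
by uniqueness of integral curves. Conversely, the flows of compactly
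supported sections generate a group whose orbits are open in the leaves,
and hence are the leaves. So the partition into leaves is unique, and a
set is invariant under all inner automorphisms exactly when it is
\emph{saturated}, that is, a union of leaves.

A cross-section $N$ to a leaf $L$ at a point $x_0$ carries the
\emph{transverse Lie algebroid} $A_N=\#^{-1}(TN)$. The leaf $L$ is
\emph{stable} if it has arbitrarily small saturated neighborhoods. It is
\emph{transversally stable} if $\{x_0\}$ is a stable leaf of $A_N$. The
definition of reduced holonomy is recalled in Section~\ref{sec:reduced}.

\begin{theorem}[Fernandes]\label{thm:main}
Suppose that a leaf $L$ of a Lie algebroid is compact and transversally
stable, and that its reduced holonomy is finite. Then every neighborhood
of $L$ contains a neighborhood $V$ of $L$ which all inner automorphisms
preserve, and such that every leaf in $V$ is a fiber bundle over $L$ whose
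fiber consists of finitely many leaves of $A_N$.
\end{theorem}

The proof in \cite{F} builds on a local splitting theorem, on the lifting
of holonomy to automorphisms of $A_N$, and on the homotopy invariance of
these modulo inner automorphisms. For trivial reduced holonomy it
constructs a neighborhood in $N$ preserved by the lifts of all loops. It
then reduces the general case to this one by pulling $A$ back to a finite
covering.

We replace these steps by one observation. Let $p$ be the projection of a
tubular neighborhood of $L$, and let $S$ be a nearby leaf. A small leaf of
$A_N$ contained in $S$, transported over a connected open subset $D$ of a
ball, sweeps out a whole \emph{connected component} of $S\cap p^{-1}(D)$.
Two such sets therefore agree as soon as they share one point. Hence it is
enough to test holonomy at one point of each overlap of a finite cover of
$L$. This involves finitely many loops, so all the tests hold on one
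neighborhood of $x_0$. They produce an open and closed subset of $S$,
which must be $S$. Both assertions of the theorem follow together, and
trivial holonomy is not a separate case.

Section~1 proves the observation. Section~2 deduces the theorem, under a
finiteness hypothesis weaker than the original one, and ends with an
example.

Several ingredients come from earlier work. Assembling a leaf from
finitely many plaques is the classical idea behind Reeb's theorem (see
\cite{Reeb} and \cite[\S2.3]{MM}), and trivializing by parallel transport
is Ehresmann's method \cite{Ehresmann}. Holonomy acting on the set of
transverse leaves is due to Dazord \cite{Dazord}, who obtained stability
results for compact, transversally stable leaves of singular foliations.
Another stability theorem for singular foliations is due to
Pi\k{a}tkowski \cite{Piatkowski}. Our connections are the Ehresmann
$\mathcal F$-connections of Laurent-Gengoux and Ryvkin \cite{LGR}, who
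derive product charts from them when they are complete; see also Frejlich
\cite{Frejlich}. We do not assume completeness. The Poisson case of
Theorem~\ref{thm:main} is in \cite{F0}, and singular Riemannian foliations
are treated by groupoid methods in \cite{MRS}.

\begin{remark}
What is offered here is the shorter argument; no priority is claimed for
the weaker hypothesis, which is in the spirit of \cite{Dazord}. I know
\cite{Dazord} and \cite{Piatkowski} only through later accounts, so the
step-by-step comparison above is with \cite{F} alone.
\end{remark}

\section{The Local Structure Near a Leaf}

\subsection{Transverse Leaves}

Fix a compact leaf $L$, a Riemannian metric on $L$, a point $x_0\in L$,
and an open tubular neighborhood $E\subset M$ with projection $p:E\to L$.
The map $p_*\circ\#$ is surjective at the points of $L$. After shrinking
$E$, we may therefore assume that $p:S\cap E\to L$ is a submersion for
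every leaf $S$. We take $N=p^{-1}(x_0)$ as cross-section, and for
$D\subset L$ we write
\[ S_D=S\cap p^{-1}(D). \]
\emph{The sets $S_D$ and their subsets carry the topology induced by the
manifold $S$}, which may be finer than the one induced by $M$.

\begin{definition}
A \textsc{plaque} of $S$ over $D$ is a connected component of $S_D$.
\end{definition}

The fiber $S\cap N$ is a submanifold of $S$, with tangent spaces
$TN\cap\im\#=\#(A_N)$. As $S$ varies, the components of these fibers
partition $N$. So the plaques over $\{x_0\}$ are exactly the leaves of
$A_N$. We call them \emph{transverse leaves}, and we write $u\sim u'$ when
$u$ and $u'$ lie in the same transverse leaf.

\subsection{Parallelism}\label{sec:parallel}

\begin{definition}
A \textsc{leafwise connection} is a smooth family of linear maps
$h_u:T_{p(u)}L\to T_uM$, $u\in E$, such that $p_*h_u(v)=v$ and
$h_u(v)\in\#(A_u)$.
\end{definition}

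The definition of holonomy supplies such a connection
(Section~\ref{sec:reduced}); for now we fix any one. All paths are
piecewise smooth. For a path $\gamma:[0,1]\to L$, the \emph{transport}
$\tau_\gamma$ sends $c(0)$ to $c(1)$, where
\begin{equation}\label{eq:lift}
p\circ c=\gamma,\qquad \dot c=h_c(\dot\gamma).
\end{equation}
It is defined near $\gamma(0)$ in the fiber, because $c=\gamma$ is a
solution. Concatenating paths composes transports, and reversing a path
inverts its transport. For a smooth family of paths, transport has an open
domain and is smooth, jointly in the parameter and the initial point.

The connection $h$ restricts to a connection for each submersion
$p:S\cap E\to L$. By uniqueness, a solution of \eqref{eq:lift} agrees near
each time $t$ with the solution computed in the leaf through $c(t)$.
Hence \emph{transport preserves every leaf $S$, and the smoothness just
stated also holds for the manifold structure of $S$.}

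\subsection{Plaques}\label{sec:plaques}

Let $B\subset L$ be a convex ball, and choose a path from $x_0$ to its
center. For $x\in\overline B$, let $\gamma_x$ be this path followed by the
radial geodesic to $x$. The \emph{chart} over $B$ is the map
\[ \phi(x,u)=\tau_{\gamma_x}(u)\in p^{-1}(x),
   \qquad x\in\overline B,\ u\in N,\]
wherever it is defined. Note that $\phi(x,x_0)=x$.

\begin{lemma}\label{lem:plaque}
Let $W\subset E$ be a neighborhood of $L$. There are neighborhoods
$K\subset N'$ of $x_0$ in $N$, with $K$ compact and $N'$ open, such that:
\begin{enumerate}
\item[(i)] $\phi$ maps $B\times N'$ diffeomorphically onto an open subset
$O$ of $M$ contained in $W$, and maps $B\times(S\cap N')$
diffeomorphically onto $S\cap O$ for every leaf $S$;
\item[(ii)] if $C\subset S\cap K$ is a transverse leaf and $D\subset B$ is
nonempty, open and connected, then $\phi(D\times C)$ is a plaque of $S$
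over $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\overline B$ is compact, there is an open neighborhood $N'$ of
$x_0$ such that $\phi$ is defined on $\overline B\times N'$ and maps it
into $W$. Let $K\subset N'$ be any compact neighborhood of $x_0$. The
inverse of $\phi$ over $B$ is given by reverse transport,
\[ w\longmapsto\bigl(p(w),\,\tau_{\gamma_{p(w)}}^{-1}(w)\bigr). \]
By Section~\ref{sec:parallel}, both maps have open domains, preserve
leaves, and are smooth in $M$ and in each leaf. This proves (i).

The component $C$ of the manifold $S\cap N$ is open and closed in it. So,
by (i), the connected set $P=\phi(D\times C)$ is open in $S_D$ and closed
in $S_D\cap O$. A point of $S_D$ in the closure of $P$ is also a limit of
points of $P$ in $M$, so it belongs to the compact set
$\phi(\overline B\times K)$. As it lies over $B$, it belongs to $O$, and
hence to $P$. Thus $P$ is connected, open and closed in $S_D$.
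\end{proof}

\section{Holonomy}

\subsection{Reduced Holonomy}\label{sec:reduced}

\begin{definition}\label{def:equivalent}
Two loops $\lambda,\mu$ in $L$ based at $x_0$ are \textsc{equivalent} if
$\tau_\lambda(u)\sim\tau_\mu(u)$ for all $u$ in some neighborhood of $x_0$
in $N$. The neighborhood may depend on the loops.
\end{definition}

The only consequence of finite reduced holonomy that we need is that there
are finitely many equivalence classes. To see that it is one, we recall
the definitions of \cite[\S\S3.1--3.2]{F}.

Choose a complement to the subbundle $\ker(p_*\circ\#)$ of $A|_E$, and a
trivialization of this subbundle along the fibers of $p$. These choices
extend each $\al\in A_x$, $x\in L$, linearly and smoothly to elements
$\tilde\al_u\in A_u$, $u\in p^{-1}(x)$, with $p_*\#\tilde\al_u=\#\al$. An
\emph{$A$-loop} is a path $\al(t)$ in $A$ over a loop $\lambda$ at $x_0$,
with $\#\al=\dot\lambda$. Its \emph{holonomy} $H_L(\al)$ is a germ of
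automorphism of $A_N$ whose base map is the time-one map of
\[ p\circ c=\lambda,\qquad \dot c(t)=\#\widetilde{\al(t)}_{c(t)}. \]
The \emph{reduced holonomy} of $L$ is the group of classes of the germs
$H_L(\al)$ modulo germs of inner automorphisms of $A_N$.

Now choose a bundle map $\sigma:TL\to A|_L$ with $\#\sigma=\mathrm{id}$.
Then
\begin{equation}\label{eq:h}
h_u(v)=\#\widetilde{\sigma(v)}_u
\end{equation}
is a leafwise connection, and its transport $\tau_\lambda$ is the base map
of $H_L(\sigma\dot\lambda)$. If $H_L(\sigma\dot\lambda)$ and
$H_L(\sigma\dot\mu)$ have the same class, then
$\tau_\lambda=\psi\circ\tau_\mu$ near $x_0$, where $\psi$ is the base map
of an inner automorphism of $A_N$. Since $\psi(w)\sim w$, the loops
$\lambda$ and $\mu$ are equivalent. Therefore \emph{for the connection
\eqref{eq:h}, the number of equivalence classes of loops is at most the
order of the reduced holonomy.}

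\subsection{Stability}

Theorem~\ref{thm:main} is thus a special case of the following statement.

\begin{theorem}[Stability Theorem]\label{thm:stability}
Let $L$ be compact and transversally stable. Suppose that, for some
leafwise connection, the loops at $x_0$ fall into $k<\infty$ equivalence
classes. Then every neighborhood $W$ of $L$ contains an open saturated
neighborhood $V\subset E$ of $L$ such that, for each leaf $S\subset V$,
the map $p:S\to L$ is a smooth locally trivial bundle whose fiber
$S\cap N$ is a union of at most $k$ transverse leaves.
\end{theorem}

\begin{proof}
We may assume that $W$ is compact and contained in $E$. Cover $L$ by
convex balls $B_1,\dots,B_n$, with charts $\phi_1,\dots,\phi_n$. We center
$B_1$ at $x_0$ and use the constant path there, so that
$\phi_1(x_0,u)=u$. Let $K$ be the intersection of the $n$ compact
neighborhoods given by Lemma~\ref{lem:plaque}. Let
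$\tau_1=\mathrm{id},\tau_2,\dots,\tau_k$ be the transports along
representatives of the $k$ classes of loops.

For each pair $(i,j)$ such that $B_{ij}=B_i\cap B_j$ is nonempty, choose
one point $y_{ij}\in B_{ij}$. The map
\[ g_{ij}=\phi_j(y_{ij},\cdot)^{-1}\circ\phi_i(y_{ij},\cdot) \]
is the transport along a loop at $x_0$, and so is each
$g_{ij}\circ\tau_s$. Hence there is an index $s'=s'(i,j,s)$ such that
\begin{equation}\label{eq:match}
g_{ij}(\tau_s(u))\sim\tau_{s'}(u)
\end{equation}
for $u$ near $x_0$. By transversal stability, $K$ contains a neighborhood
$U_0$ of $x_0$ which is a union of transverse leaves. Choose an open
neighborhood $U$ of $x_0$ in $N$ on which the finitely many relations
\eqref{eq:match} all hold, and such that $\tau_s(U)\subset U_0$ for all
$s$.

Fix $u\in U$ and let $S$ be the leaf of $A$ through $u$. The transverse
leaf $C_s$ through $\tau_s(u)$ lies in $S\cap K$. Put
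\[ Z=C_1\cup\dots\cup C_k,\qquad
   \Sigma=\bigcup_{i=1}^n\phi_i(B_i\times Z)\ \subset\ S\cap W. \]
We claim that $\Sigma=S$.

By Lemma~\ref{lem:plaque}(ii), the sets $\phi_i(B_{ij}\times C_s)$ and
$\phi_j(B_{ij}\times C_{s'})$ are plaques of $S$ over $B_{ij}$. By
\eqref{eq:match}, both contain the point
\[ \phi_i\bigl(y_{ij},\tau_s(u)\bigr)
   =\phi_j\bigl(y_{ij},g_{ij}(\tau_s(u))\bigr), \]
so they are equal. Thus the part of $\phi_i(B_i\times Z)$ lying over $B_j$
is contained in $\phi_j(B_j\times Z)$, for all $i$ and $j$. In other
words,
\begin{equation}\label{eq:trivial}
\Sigma\cap S_{B_j}=\phi_j(B_j\times Z),\qquad j=1,\dots,n.
\end{equation}
By the lemma again, the right-hand side is a union of components of the
manifold $S_{B_j}$, so it is open and closed in $S_{B_j}$. The open sets
$S_{B_1},\dots,S_{B_n}$ and $S\setminus W$ cover $S$, and $\Sigma$ misses
the last one. Hence $\Sigma$ is open and closed in $S$. It is nonempty and
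$S$ is connected, so the claim follows.

In particular $S\subset W$. By \eqref{eq:trivial} and
Lemma~\ref{lem:plaque}(i), the maps $\phi_j:B_j\times Z\to S_{B_j}$ are
diffeomorphisms which trivialize $p:S\to L$. Taking $j=1$ gives
$S\cap N=Z$.

Finally, let $V\subset W$ be the union of the leaves that meet $U$. Since
transport preserves leaves, $V$ is also the union of the leaves that meet
the open neighborhood $\bigcup_i\phi_i(B_i\times U)$ of $L$. So $V$ is the
union of the images of that neighborhood under inner automorphisms, and is
an open saturated neighborhood of $L$.
\end{proof}

\begin{remark}
As in \cite{F}, we used transversal stability on the fiber $N$. Assuming
it on another cross-section $N_1$, at a point $x_1\in L$, changes nothing.
Indeed, by Lemma~\ref{lem:plaque}(i), a chart $\phi$ over a ball
$B\ni x_1$ pulls $\im\#$ back to $TB\oplus\#(A_N)$. So the second
component of $\phi^{-1}$ restricts to a germ of diffeomorphism
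$(N_1,x_1)\to(N,x_0)$ carrying $\#(A_{N_1})$ onto $\#(A_N)$, and
transversal stability depends only on the germ of this distribution.
\end{remark}

\subsection{An Example}

The bound $k$ can be attained, and Theorem~\ref{thm:stability} can apply
when the reduced holonomy is infinite. Let $M$ be the quotient of
$\Rr\times\Rr^2\times\Rr$ by $(\theta,w,z)\mapsto(\theta+1,w,-z)$. Let
$\mathfrak g$ be the Lie algebra with basis $a,b,c$, where $b$ is central
and $[a,c]=c$. Let $a$ act on $M$ by $\partial/\partial\theta$, $b$ by the
infinitesimal rotation of $w$, and $c$ by zero. The transformation Lie
algebroid $A=M\times\mathfrak g$ has the circle $L=\{w=0,\ z=0\}$ as a
leaf.

Let $p$ be the projection to the coordinate $\theta$, and extend elements
of $\mathfrak g$ as constant sections. The transverse leaves are the
circles around the $z$-axis and the points of that axis, so $L$ is
transversally stable. Transport along a loop of degree $d$ is
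$(w,z)\mapsto(w,(-1)^dz)$. Hence $k=2$, and each leaf with $z\neq0$ meets
$N$ in exactly two transverse leaves.

On the other hand, the fiber of $A_N$ at $x_0$ is the abelian Lie algebra
spanned by $b$ and $c$, so inner automorphisms of $A_N$ act trivially on
it. The holonomy of the $A$-loop $\al(t)=d\cdot a$ multiplies $c$ by
$e^{\pm d}$, the sign depending on conventions. So the reduced holonomy is
infinite.

\end{document}
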